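\documentclass[11pt]{elsarticle}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Sharp blow-up profiles for the parabolic Lane-Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study finite time blow-up for the system
\begin{align*}
u_t-\D u=v^p,\quad v_t-\D v=u^q,\quad u,v>0,
\end{align*}
for all $1<p\leq q$ and in all dimensions. For every radially nonincreasing solution, we bound both components near the singularity with the optimal logarithmic correction and the optimal constants, assuming nothing on the blow-up rate. We also obtain the exact space-time profile, and show that it occurs if and only if the solution is nondecreasing in time near the singularity. Such profiles were known for $p$ close to $q$, or for specially constructed solutions. The proofs rest on a local parabolic form of the inverse comparison property of Hajlaoui, Harrabi and Mtiri (Proposition \ref{inv}). The same method excludes boundary blow-up in convex domains.
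\end{abstract}
\end{frontmatter}

\section{Introduction}
This paper deals with the parabolic Lane-Emden system
\begin{align}\label{sys}
u_t-\D u=v^p,\quad v_t-\D v=u^q\quad\mbox{in }\Omega\times(0,T),\qquad u=v=0\quad\mbox{on }\partial\Omega\times(0,T),
\end{align}
where $1<p\leq q$, $N\geq1$, and $\Omega$ is $\R^N$ or a smooth bounded domain of $\R^N$. The initial data $u_0,v_0$ are bounded and nonnegative, and the maximal existence time $T$ is always supposed finite. We mostly work under the following assumption:
\begin{enumerate}
\item[$(\star)$] $\Omega=B_R$ or $\Omega=\R^N$, and $u_0,v_0$ are radial and nonincreasing in $r=|x|$. If $\Omega=\R^N$, they are not both constant.
\end{enumerate}
The scaling exponents
$$\alpha=\frac{p+1}{pq-1},\qquad\beta=\frac{q+1}{pq-1}$$
satisfy $p\beta=\alpha+1$ and $q\alpha=\beta+1$. Define $\Gamma_1,\Gamma_2>0$ by $\Gamma_2^p=\alpha\Gamma_1$ and $\Gamma_1^q=\beta\Gamma_2$. Dividing $u$ by $\Gamma_1$ and $v$ by $\Gamma_2$ turns the equations into
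\begin{align}\label{nsys}
u_t-\D u=\alpha v^p,\quad v_t-\D v=\beta u^q,
\end{align}
which have the solution $\big((T-t)^{-\alpha},(T-t)^{-\beta}\big)$. Finally, we set
\begin{align}\label{b}
b=\frac18\left(\frac1{p\beta}+\frac1{q\alpha}\right)=\frac{(pq-1)(2pq+p+q)}{8pq(p+1)(q+1)},\qquad
\Lambda(r)=\frac{b\,r^2}{2|\log r|},\quad\Lambda(0)=0.
\end{align}
Our main result describes the shape of the singularity.

\begin{thm}\label{main1}
Let $(u,v)$ be a solution of \eqref{sys} and assume $(\star)$.
\begin{enumerate}[label=\roman*)]
\item As $x\to0$, uniformly for $t\in(0,T)$,
\begin{align}\label{upper}
u(x,t)\leq(\Gamma_1+o(1))\Lambda(|x|)^{-\alpha},\qquad v(x,t)\leq(\Gamma_2+o(1))\Lambda(|x|)^{-\beta}.
\end{align}
\item The following properties are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $u_t,v_t\geq0$ in $B_\rho\times(T-\rho,T)$ for some $\rho>0$;
\item $\limsup_{t\to T}(T-t)^\alpha\|u(t)\|_\infty\leq\Gamma_1$;
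\item as $(x,t)\to(0,T)$,
\begin{align}\label{prof}
u(x,t)\sim\Gamma_1\big(T-t+\Lambda(|x|)\big)^{-\alpha},\qquad v(x,t)\sim\Gamma_2\big(T-t+\Lambda(|x|)\big)^{-\beta}.
\end{align}
\end{enumerate}
\end{enumerate}
\end{thm}
By i) and parabolic regularity, the limits $u(x,T)$ and $v(x,T)$ exist for $x\neq0$. Part ii) determines them for the classical class of time-increasing solutions.

\begin{cor}\label{cor}
Assume $(\star)$. Suppose that $u_0,v_0\in C^2(\overline\Omega)$ vanish on $\partial\Omega$ and satisfy $\D u_0+v_0^p\geq0$, $\D v_0+u_0^q\geq0$. Then \eqref{prof} holds and, as $x\to0$,
$$u(x,T)\sim\Gamma_1\left(\frac{2|\log|x||}{b|x|^2}\right)^{\alpha},\qquad v(x,T)\sim\Gamma_2\left(\frac{2|\log|x||}{b|x|^2}\right)^{\beta}.$$
In particular, the constants in \eqref{upper} are optimal for all $p$, $q$ and $N$.
\end{cor}
The method also applies to solutions without symmetry.
\begin{thm}\label{main2}
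Let $\Omega$ be a smooth bounded convex domain. Every solution of \eqref{sys} is bounded in $\{x\in\Omega:\mathrm{dist}(x,\partial\Omega)<\delta\}\times(0,T)$ for some $\delta>0$.
\end{thm}

For the scalar equation $u_t-\D u=u^p$ these questions are well understood, see \cite{QS}. Friedman and McLeod \cite{FM} proved single-point blow-up for radially decreasing solutions, and the absence of boundary blow-up in convex domains. The logarithmic profile was obtained by Herrero-Vel\'azquez \cite{HV} and Bebernes-Bricher \cite{BB}, see also \cite{FK,MZ}. Souplet \cite{S3} derived sharp upper estimates from the maximum principle.

\medskip
The system lacks two basic scalar tools: its natural energy is not monotone, and there is no zero number. The known results are accordingly more restricted.
\begin{itemize}
\item Deng \cite{De} proved that time-increasing solutions blow up with the rates $(T-t)^{-\alpha}$ and $(T-t)^{-\beta}$, up to constants.
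\item Andreucci-Herrero-Vel\'azquez \cite{AHV} and Zaag \cite{Z} described the asymptotic behaviour when $p$ and $q$ are both close to one subcritical exponent.
\item For arbitrary $p,q>1$, Ghoul-Nguyen-Zaag \cite{GNZ} constructed a stable family of solutions in $\R^N$ with the profile \eqref{prof}, starting from well-prepared data.
\item Fujishima-Ishige-Maekawa \cite{FIM} gave conditions which exclude boundary blow-up for solutions with the above rates (type I solutions).
\end{itemize}
For general radially decreasing solutions, Friedman and Giga \cite{FG} proved single-point blow-up when $p=q$ and $N=1$. The closest results to ours are due to Souplet \cite{S2} and Mahmoudi-Souplet-Tayachi \cite{MST}:
\begin{oldthm}\label{old}
Assume $(\star)$ with $\Omega=B_R$. Then the origin is the only blow-up point. If moreover $u_t,v_t\geq0$, then $u(x,T)\geq c|x|^{-2\alpha}$ and $v(x,T)\geq c|x|^{-2\beta}$ near the origin, for some $c>0$.
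\end{oldthm}
Our results go beyond these works in three ways.
\begin{itemize}
\item As far as we know, upper bounds of the correct order were not available for general $p\neq q$, even up to a factor $|x|^{-\varepsilon}$. The bounds \eqref{upper} are exact, and they cover type II solutions.
\item Corollary \ref{cor} replaces the lower bounds of Theorem \ref{old} by asymptotic equalities. Thus the profile of \cite{GNZ} is shared by all time-increasing, radially decreasing solutions, with no restriction on $p$, $q$ or $N$.
\item Theorem \ref{main2} requires no information on the blow-up rate.
\end{itemize}

\begin{rem}
Property (c) does not follow from $(\star)$ alone. For $p=q$ supercritical and $u=v$, other behaviours occur, see \cite{MM,QS}. We do not decide whether $(\star)$ implies (c) for all subcritical pairs $(p,q)$. Also, unlike \cite{GNZ,MST}, we need the two diffusion coefficients to be equal.
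\end{rem}

From now on we work with \eqref{nsys}, so that $\Gamma_1=\Gamma_2=1$, and we write $\gamma=\beta/\alpha\geq1$. The proofs use two pointwise comparisons between the components. The first is the parabolic form of Souplet's inequality \cite{S1}.
\begin{lem}\label{soup}
There is a constant $C_0$ such that $u^\gamma\leq v+C_0$ in $\Omega\times(0,T)$.
\end{lem}
This lemma leads to sharp estimates of $u$, but gives no upper bound for $v$. For the elliptic system in $\R^N$, Hajlaoui, Harrabi and Mtiri \cite{HHM} found an inequality in the opposite direction, $v\leq\|u\|_\infty^{(q-p)/(p+1)}u$. Their observation is that $v-\lambda u$ is subharmonic where it is positive, once $\lambda$ is adapted to the size of $u$. Near a blow-up point, $\|u\|_\infty$ is much larger than the local size of $u$, so we need a local version. It is obtained by keeping the absorption term in their computation.
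\begin{prop}\label{inv}
Let $(u,v)$ be a nonnegative classical solution of \eqref{nsys} in $\overline{B_\rho(x_0)}\times[t_0-\rho^2,t_0]$, with $u\leq M$ there. Set $\lambda=(\gamma M^{q-p})^{1/(p+1)}$. Then
$$v(x_0,t_0)\leq\lambda u(x_0,t_0)+C(\lambda\rho^2)^{-\frac1{p-1}},\qquad C=C(N,p,q).$$
In particular, if $\rho=M^{-1/(2\alpha)}$, then $v(x_0,t_0)\leq CM^\gamma$.
\end{prop}

Section 2 contains the comparison properties and the consequences of monotonicity in $r$ and in $t$. Theorems \ref{main1}, \ref{main2} and Corollary \ref{cor} are proved in Section 3.

\section{Preliminaries}
The letters $c,C$ stand for positive constants which may depend on the solution and vary from line to line. The functions $u,v$ are positive and smooth for $t>0$. Being supercaloric, they are bounded below by a positive constant on $K\times[T/2,T)$ for each compact $K\subset\Omega$. Under $(\star)$, they are radial and nonincreasing in $r$.

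We shall use the following fact. Let $(f,g)$ be a nonnegative solution of $f'=\alpha g^p$, $g'=\beta f^q$ on $(-\infty,s_0)$. It tends to $0$ at $-\infty$, and $f^{q+1}-g^{p+1}$ is constant. Hence
\begin{align}\label{ode}
g=f^\gamma,\quad\mbox{and either}\quad f\equiv0\quad\mbox{or}\quad f(s)=(s_*-s)^{-\alpha}\ \mbox{ with }s_*\geq s_0.
\end{align}

\subsection{Comparison properties}
\noindent{\bf Proof of Lemma \ref{soup}.} Since $\gamma\geq1$ and $q=\gamma-1+\gamma p$,
$$(\partial_t-\D)(u^\gamma-v)\leq\beta u^{\gamma-1}(v^p-u^{\gamma p})\leq0\quad\mbox{where }u^\gamma\geq v.$$
The maximum principle gives the claim with $C_0=\sup_{t\leq T/2}\|u(t)\|_\infty^\gamma$.\qed

\medskip\noindent{\bf Proof of Proposition \ref{inv}.} Let $h=v-\lambda u$. By the choice of $\lambda$, we have $\beta u^q\leq\alpha\lambda^{p+1}u^p$. Therefore, on $\{h>0\}$,
$$h_t-\D h\leq-\alpha\lambda\big(v^p-(\lambda u)^p\big)\leq-\alpha\lambda h^p.$$
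Put $k=1/(p-1)$ and consider the Keller-Osserman type barrier
$$\bar h=K\lambda^{-k}\Big[(t-t_0+\rho^2)^{-k}+\rho^{2k}\big(\rho^2-|x-x_0|^2\big)^{-2k}\Big].$$
If $K=K(N,p,q)$ is large, each of the two terms satisfies $\bar h_t-\D\bar h\geq-\alpha\lambda\bar h^p$, and so does their sum. As $\bar h$ is infinite on the parabolic boundary, $h-\bar h$ cannot have a positive maximum. Thus $h(x_0,t_0)\leq2K(\lambda\rho^2)^{-k}$. For $\rho=M^{-1/(2\alpha)}$, both $\lambda M$ and $(\lambda\rho^2)^{-k}$ are constant multiples of $M^\gamma$.\qed

\medskip
Away from the origin, the constant in the last estimate improves to $1$.
\begin{lem}\label{sharp}
Assume $(\star)$. Let $r_k\to0$, $t_k\in[T/2,T)$, and let $M_k>0$ be such that $\ell_k:=M_k^{-1/(2\alpha)}=o(r_k)$. Suppose that for each $K>0$,
$$\sup_{t\leq t_k}u(r_k-K\ell_k,t)\leq(1+o(1))M_k.$$
Then $v(r_k,t_k)\leq(1+o(1))M_k^\gamma$.
\end{lem}
\noindent{\bf Proof.} The pairs
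$$(u_k,v_k)(y,s)=\big(M_k^{-1}u,\ M_k^{-\gamma}v\big)(r_ke_1+\ell_ky,\ t_k+\ell_k^2s)$$
solve \eqref{nsys}. On compact subsets of $\R^N\times(-\infty,0]$ we have $u_k\leq1+o(1)$. By Proposition \ref{inv}, also $v_k\leq C$ there for large $k$, with $C$ independent of the compact set. Along a subsequence, $(u_k,v_k)$ converges locally uniformly to a bounded solution $(\hat u,\hat v)$ with $\hat u\leq1$.

Since $\ell_k=o(r_k)$, the limit depends only on $(y_1,s)$ and is nonincreasing in $y_1$. As $y_1\to-\infty$, it converges to a space-independent solution $(f,g)$ with $f\leq1$. By \eqref{ode}, $\hat v(0,0)\leq g(0)=f(0)^\gamma\leq1$.\qed

\subsection{Consequence of monotonicity in the radius}
Let $L=A+\alpha^{-1}\log u$, with $A$ a constant, and let $m>1$, $k>0$. Then, as functions of $(u,v)$,
\begin{align}\label{conv}
v^mL^{-k}\ \mbox{ and }\ u^mL^{-k}\ \mbox{ have nonnegative Hessian wherever }L\geq L_0(m,k,\alpha).
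\end{align}
Indeed, $f=v^mL^{-k}$ satisfies
$$f_{vv}=\frac{m(m-1)f}{v^2},\qquad f_{uv}=-\frac{mkf}{\alpha uvL},\qquad f_{uu}\geq\frac{kf}{\alpha u^2L},$$
and $g=u^mL^{-k}$ satisfies $u^2g''=(m(m-1)+O(1/L))g$.

The next lemma uses auxiliary functions of Friedman-McLeod type, with a logarithmic factor as in \cite{S3} and with crossed nonlinearities as in \cite{De}. Two further choices produce the sharp constant. Both logarithms involve $u$ alone, which Lemma \ref{soup} permits, and they differ by a well-chosen constant.
\begin{lem}\label{grad}
Assume $(\star)$ and let $\eta\in(0,1)$. There exist $r_0>0$, $t_0<T$ and $A>0$ such that, in $B_{r_0}\times[t_0,T)$, we have $L=A+\alpha^{-1}\log u\geq1$ and
$$-u_r\geq2b(1-\eta)\,r\,\frac{\alpha v^p}{L},\qquad-v_r\geq2b(1-\eta)\,r\,\frac{\beta u^q}{L}.$$
\end{lem}
\noindent{\bf Proof.} We regard radial functions as functions on $\R^{N+2}$, and write $\mathcal H=\partial_t-\partial_r^2-\frac{N+1}r\partial_r$. The functions $w=-u_r/r$ and $z=-v_r/r$ are smooth and nonnegative, and
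$$\mathcal Hw=\alpha pv^{p-1}z,\quad\mathcal Hz=\beta qu^{q-1}w,\quad\mathcal Hu=\alpha v^p+2w,\quad\mathcal Hv=\beta u^q+2z.$$
By $(\star)$ and the strong maximum principle, $w,z>0$.

Fix $R_0$ with $\overline{B_{R_0}}\subset\Omega$, $t_0\in[T/2,T)$ and $\sigma\in(0,1)$. Let $(\lambda_1,\varphi_1)$ be the first Dirichlet eigenpair of the ball of radius $R_0$ in $\R^{N+2}$, with $\varphi_1(0)=1$. Set
$$\varepsilon=2b\sigma,\qquad\varphi=\varepsilon e^{-(\lambda_1+1)(t-t_0)}\varphi_1(r),\qquad\omega=\varphi+r\varphi_r.$$
Then $\mathcal H\varphi=-\varphi$ and $-C\leq\omega\leq\varepsilon$. Choose $\kappa=\frac\sigma2\big(\frac1{p\beta}-\frac1{q\alpha}\big)$. By \eqref{b},
\begin{align}\label{kappa}
p\beta(2\varepsilon+\kappa)=q\alpha(2\varepsilon-\kappa)=\sigma.
\end{align}
Let $L_1=A+\alpha^{-1}\log u$ and $L_2=L_1+\kappa$. These tend to infinity with $A$, uniformly in $\overline{B_{R_0}}\times[t_0,T)$. Define
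$$F=\frac{\alpha v^p}{L_1},\quad G=\frac{\beta u^q}{L_2},\quad J_1=w-\varphi F,\quad J_2=z-\varphi G,\quad P=\frac{v^p}u,\quad Q=\frac{u^q}v.$$
For large $A$, \eqref{conv} gives
$$\mathcal H(\varphi F)\leq\varphi\big(\alpha v^pF_u+\beta u^qF_v-F\big)+2\omega(F_uw+F_vz),$$
and the same inequality holds for $G$. Here
$$F_u=-\frac F{\alpha uL_1},\quad F_v=\frac{pF}v,\quad G_u=\Big(q-\frac1{\alpha L_2}\Big)\frac Gu\in\Big[0,\frac{qG}u\Big],\quad G_v=0.$$
Substituting $w=J_1+\varphi F$ and $z=J_2+\varphi G$, we find
$$\mathcal HJ_1\geq-2\omega F_uJ_1+c_1J_2+\varphi F\,\mathcal R_1,\qquad\mathcal HJ_2\geq c_2J_1+\varphi G\,\mathcal R_2.$$
The coupling coefficients are
$$c_1=\alpha pv^{p-1}\Big(1-\frac{2\omega}{L_1}\Big)>0,\qquad c_2=\beta qu^{q-1}-2\omega G_u\geq\frac{q(L_2-2\varepsilon)G}u>0.$$
By \eqref{kappa}, the remainders satisfy
\begin{align*}
\mathcal R_1&=1+\frac P{L_1}\Big(1+\frac{2\omega}{L_1}\Big)-p\beta(2\omega+\kappa)\frac Q{L_2}\geq1+\frac P{L_1}\Big(1-\frac C{L_1}\Big)-\frac{\sigma Q}{L_2},\\
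\mathcal R_2&=1+\frac{c_2F}G-q\alpha P+\frac P{L_2}\geq1+\frac P{L_2}-\frac{\sigma P}{L_1}.
\end{align*}
Fix $\sigma'\in(\sigma,1)$. Since $Q/P=(u^\gamma/v)^{p+1}$, Lemma \ref{soup} gives $\sigma Q\leq\sigma'P$ where $v$ is large. Elsewhere $Q$ is bounded, because $u$ is bounded and $v\geq c$. So $\sigma Q\leq\sigma'P+C$, with $C$ independent of $A$. It follows that $\mathcal R_1,\mathcal R_2\geq0$ for large $A$.

We have $J_1,J_2\geq0$ for $r=R_0$, and also for $t=t_0$ if $A$ is large. The maximum principle for cooperative systems, applied on $[t_0,T']$ for each $T'<T$, yields $J_1,J_2\geq0$. To conclude, take $\sigma$ close to $1$, $t_0$ close to $T$ and $r_0$ small, so that $\varphi\geq2b(1-\eta)$ in $B_{r_0}\times[t_0,T)$. Then replace $A$ by $A+|\kappa|$.\qed

\subsection{Consequence of monotonicity in time}
For $\theta\geq0$, set $Q_1=\theta\alpha v^p-u_t$ and $Q_2=\theta\beta u^q-v_t$. Any positive solution of \eqref{nsys} satisfies
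\begin{align}\label{Q}
\begin{split}
(\partial_t-\D)Q_1&=\alpha pv^{p-1}Q_2-\theta\alpha p(p-1)v^{p-2}|\nabla v|^2,\\
(\partial_t-\D)Q_2&=\beta qu^{q-1}Q_1-\theta\beta q(q-1)u^{q-2}|\nabla u|^2.
\end{split}
\end{align}
The following lemma takes the place of the energy argument used for the scalar equation. We minimize a ratio over a compact class of solutions and then apply the strong maximum principle, in the spirit of White's work on mean convex flows \cite{W}.
\begin{lem}\label{anc}
Let $(u,v)$ be a nonnegative solution of \eqref{nsys} in $\R^N\times(-\infty,0)$ such that
\begin{align}\label{class}
u\leq C_1|t|^{-\alpha},\quad v\leq C_1|t|^{-\beta},\quad u_t\geq0,\quad v_t\geq0.
\end{align}
Then $\D u\geq0$ and $\D v\geq0$.
\end{lem}
\noindent{\bf Proof.} We may take $C_1\geq1$. The class $\mathcal K$ of all such solutions is compact in $C^{2,1}_{loc}$, and invariant under space translations and the natural scaling. Its nonzero elements are positive, by the strong maximum principle and uniqueness for bounded solutions. Call a point \emph{high} if $\max(|t|^\alpha u,|t|^\beta v)\geq\frac12$ there. Let $\theta\in[0,1]$ be the infimum of
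$$\min\Big(1,\ \frac{u_t}{\alpha v^p},\ \frac{v_t}{\beta u^q}\Big)$$
over all elements of $\mathcal K$ and all their high points. By invariance and compactness, it is attained by some element at the point $(0,-1)$.

We claim that, with this $\theta$, every element of $\mathcal K$ satisfies $Q_1,Q_2\leq0$ everywhere. The numbers
$$m_1=\sup|t|^{\alpha+1}Q_1^+,\qquad m_2=\sup|t|^{\beta+1}Q_2^+$$
are finite by \eqref{class}. A point where $Q_1>0$ is not high, so \eqref{Q} gives there
$$(\partial_t-\D)Q_1\leq2^{1-p}\alpha p\,m_2|t|^{-\alpha-2}.$$
Since $Q_1^+\to0$ uniformly as $t\to-\infty$, the maximum principle yields $m_1\leq2^{1-p}\frac\alpha\beta m_2$. In the same way, $m_2\leq2^{1-q}\frac\beta\alpha m_1$. Hence $m_1=m_2=0$.

Suppose that $\theta<1$. For the extremal element, one of $Q_1,Q_2$ vanishes at $(0,-1)$. The two cases are symmetric, so let it be $Q_1$. By \eqref{Q} and the strong maximum principle, $Q_1\equiv0$ for $t\leq-1$. Then $Q_2\equiv0$ and $\theta\nabla v\equiv0$ for $t\leq-1$.

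If $\theta=0$, then $u$ does not depend on $t\leq-1$, which contradicts $0<u\leq C_1|t|^{-\alpha}$. If $\theta>0$, then $\D v=0$ and $v_t=\beta u^q$, which contradicts $Q_2\equiv0$. Thus $\theta=1$, and $Q_1,Q_2\leq0$ is the assertion.\qed

\section{Proofs of Theorems \ref{main1}, \ref{main2} and Corollary \ref{cor}}
We assume $(\star)$ until the proof of Theorem \ref{main2}.
\begin{lem}\label{up}
As $r\to0$, uniformly for $t\in(0,T)$,
$$u(r,t)\leq(1+o(1))\big(u(0,t)^{-1/\alpha}+\Lambda(r)\big)^{-\alpha}.$$
\end{lem}
\noindent{\bf Proof.} Fix $\eta\in(0,1)$, take $r_0,t_0,A$ from Lemma \ref{grad}, and let $\vartheta=u^{-1/\alpha}$. By Lemma \ref{soup}, there is $\vartheta_0\in(0,1)$ such that $v^p\geq(1-\eta)u^{1+1/\alpha}$ where $\vartheta\leq\vartheta_0$.

Suppose first that $t\geq t_0$, $r<r_0$ and $\vartheta(r,t)\leq\vartheta_0$. For radii $r'\leq r$, Lemma \ref{grad} gives
$$(A-\log\vartheta)\,\vartheta_r\geq2b(1-\eta)^2r'.$$
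Put $d=\vartheta(r,t)-\vartheta(0,t)$. Integrating, and using that $A-\log\vartheta$ decreases in $\vartheta$, we get
$$d\,(A+1-\log d)\geq b(1-\eta)^2r^2.$$
The left side increases with $d\in(0,1]$. Hence $d\geq(1-\eta)^3\Lambda(r)$ for $r$ small, independently of $t$.

If instead $t<t_0$ or $\vartheta(r,t)>\vartheta_0$, then $\vartheta(r,t)\geq c_\eta>0$. So $\vartheta(0,t)+\Lambda(r)\leq(1+\eta)\vartheta(r,t)$ for small $r$. As $\eta$ is arbitrary, the lemma follows.\qed

\medskip\noindent{\bf Proof of Theorem \ref{main1} i).} The estimate of $u$ is contained in Lemma \ref{up}. Let $r_k\to0$ and $t_k\in[T/2,T)$. Lemma \ref{sharp} applies with $M_k=\Lambda(r_k)^{-\alpha}$, because $\ell_k=\sqrt{\Lambda(r_k)}=o(r_k)$ and $\Lambda(r_k-K\ell_k)\sim\Lambda(r_k)$. This gives the estimate of $v$, which is bounded for $t\leq T/2$.\qed

\medskip
In particular, the origin is the only blow-up point. Suppose now that
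\begin{align}\label{typeI}
u(0,t)\leq C(T-t)^{-\alpha}.
\end{align}
By Proposition \ref{inv}, also $v(0,t)\leq C(T-t)^{-\beta}$. Hence, for any sequence $\tau_k\to0^+$, the rescaled solutions
$$\big(\tau_k^\alpha u,\ \tau_k^\beta v\big)(\sqrt{\tau_k}\,y,\ T+\tau_ks)$$
converge along a subsequence in $C^{2,1}_{loc}(\R^N\times(-\infty,0))$. We call the limit $(\hat u,\hat v)$ a \emph{blow-up limit}. It solves \eqref{nsys}, is radially nonincreasing, and satisfies $\hat u\leq C|s|^{-\alpha}$, $\hat v\leq C|s|^{-\beta}$.

\begin{lem}\label{ab}
Property (a) implies (b). Property (b) implies that the only blow-up limit is $(|s|^{-\alpha},|s|^{-\beta})$.
\end{lem}
\noindent{\bf Proof.} Assume (a). We first prove \eqref{typeI} by Deng's argument \cite{De}. The pair $(u_t,v_t)$ is a nonnegative and nontrivial solution of the linearized system in $B_\rho\times(T-\rho,T)$. So $u_t,v_t\geq c$ in $\overline{B_{\rho/2}}\times[t_1,T)$ for some $t_1<T$. On the parabolic boundary of this cylinder, $u$ and $v$ are bounded, hence $Q_1,Q_2\leq0$ there if $\theta>0$ is small. By \eqref{Q}, these inequalities hold inside too.

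Moreover $u(0,t)\to\infty$, since a bound on $u$ would give one on $v$. By Lemma \ref{soup}, $u_t\geq\theta\alpha v^p\geq cu^{1+1/\alpha}$ at $x=0$ for $t$ near $T$. Integration gives \eqref{typeI}.

Every blow-up limit now satisfies \eqref{class}. By Lemma \ref{anc}, its components are subharmonic in $y$. They are maximal at $y=0$, hence independent of $y$. Then \eqref{ode} gives $\hat u(0,-1)\leq1$, which proves (b).

\smallskip
Assume (b), and let $(\hat u,\hat v)$ be a blow-up limit. Then $\hat u\leq|s|^{-\alpha}$. Integrating the second equation from $s=-\infty$, we get $\hat v\leq|s|^{-\beta}$. The differences $|s|^{-\alpha}-\hat u$ and $|s|^{-\beta}-\hat v$ are nonnegative and solve a cooperative linear system with positive coupling.

If they are not both identically zero, both are positive at some point $(0,s_1)$. Then, for some large $k$ and some $T'>T$, at the time $t=T+\tau_ks_1$ we have
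$$u\leq(T'-t)^{-\alpha},\qquad v\leq(T'-t)^{-\beta}\quad\mbox{in }\Omega.$$
By comparison, the solution does not blow up at time $T$, a contradiction.\qed

\medskip
Next we find the first correction to this limit. Fix a smooth radially nonincreasing cut-off $\chi$, with compact support in $\Omega$ and equal to $1$ near $0$. By part i) and interior estimates, $\tilde u=\chi u$ and $\tilde v=\chi v$ satisfy
\begin{align}\label{cut}
\tilde u_t-\D\tilde u=\alpha\tilde v^p+h_1,\qquad\tilde v_t-\D\tilde v=\beta\tilde u^q+h_2\quad\mbox{in }\R^N\times[T/2,T),
\end{align}
where $h_i$ and $\nabla h_i$ are bounded and supported in a fixed annulus not containing $0$. We write
$$\tilde u=(T-t)^{-\alpha}(1+\phi(y,s)),\quad\tilde v=(T-t)^{-\beta}(1+\psi(y,s)),\quad y=\frac x{\sqrt{T-t}},\quad s=-\log(T-t).$$
Let $\nu$ and $\mu$ be the probability measures proportional to $e^{-|y|^2/4}dy$ on $\R^N$ and on $\R^{N+2}$ respectively. For radial $f$, we have $\int f\,d\mu=\frac1{2N}\int|y|^2f\,d\nu$. For both measures we use the Gaussian Poincar\'e inequality and the standard bound $\||y|f\|_{L^2}\leq C\|f\|_{H^1}$.

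The separation of modes below goes back to \cite{FK,HV,MZ}. Here only one differential inequality is needed, because Lemma \ref{grad} supplies the opposite bound.

\begin{lem}\label{exp}
Assume (b). As $s\to\infty$, we have in $L^2(\nu)$
$$s\phi\to-\alpha b\,(|y|^2-2N),\qquad s\psi\to-\beta b\,(|y|^2-2N).$$
\end{lem}
\noindent{\bf Proof.} The functions $\phi,\psi\geq-1$ and their gradients are bounded, by \eqref{typeI}, its counterpart for $v$, and parabolic estimates. They tend to $0$ locally uniformly, by Lemma \ref{ab}. With $\mathcal A=\D-\frac12y\cdot\nabla$,
\begin{align}\label{phi}
\phi_s=\mathcal A\phi+\alpha\big[(1+\psi)^p-1-\phi\big]+\mathcal E,\qquad\psi_s=\mathcal A\psi+\beta\big[(1+\phi)^q-1-\psi\big]+\mathcal E.
\end{align}
Here $\mathcal E$ denotes terms coming from $h_1,h_2$. They are bounded and supported in $|y|\geq ce^{s/2}$, hence are $O(e^{-2s})$ in the Gaussian $L^2$ norms.

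Define $W,Z\geq0$ by $\nabla\phi=-\alpha yW$ and $\nabla\psi=-\beta yZ$. As radial functions on $\R^{N+2}$, they satisfy
$$W_s=\mathcal AW+p\beta\big[(1+\psi)^{p-1}Z-W\big]+\mathcal E,\qquad Z_s=\mathcal AZ+q\alpha\big[(1+\phi)^{q-1}W-Z\big]+\mathcal E.$$
Define $a\geq0$, $D$ and $m$ by
\begin{gather*}
8ba^2=\int\Big(\frac{W^2}{p\beta}+\frac{Z^2}{q\alpha}\Big)d\mu,\qquad D=\int\Big(\frac{|\nabla W|^2}{p\beta}+\frac{|\nabla Z|^2}{q\alpha}+(W-Z)^2\Big)d\mu,\\
m=|\bar\phi|+|\bar\psi|,\qquad\mbox{where }\ \bar\phi=\int\phi\,d\nu,\quad\bar\psi=\int\psi\,d\nu.
\end{gather*}
The quantity $a$ is equivalent to the $L^2(\nu)$ norm of $(\nabla\phi,\nabla\psi)$, so $a,m\to0$. By \eqref{b}, $a$ is a norm of $(W,Z)$ which equals $1$ on the pair $(1,1)$. The two Gaussian inequalities therefore give
\begin{align}\label{poi}
\|(W-a,Z-a)\|_{H^1(\mu)}\leq C\sqrt D,\qquad\|(\phi,\psi)\|_{L^2(\nu)}+\|(\phi,\psi)\|_{L^2(\mu)}\leq C(a+m).
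\end{align}

\medskip\textit{Step 1: the gradient.} Let $V=(1+\psi)^{p-1}+(1+\phi)^{q-1}-2$. Then
$$(4ba^2)'=-D+\int VWZ\,d\mu+O(e^{-2s}).$$
Integration by parts gives $\int\phi\,d\mu=\bar\phi-2\alpha\int W\,d\mu$ and $\int\psi\,d\mu=\bar\psi-2\beta\int Z\,d\mu$. Moreover,
$$V=(p-1)\psi+(q-1)\phi+O(\phi^2+\psi^2),\qquad(p-1)\beta+(q-1)\alpha=2.$$
Together with \eqref{poi}, this yields
$$\int V\,d\mu=-4a+O\big(\sqrt D+m+a^2\big),\qquad\|V\|_{L^2(\mu)}\leq C(a+m).$$
Also $|V|\leq o(1)(1+|y|^2)$, since $V$ is bounded and tends to $0$ locally uniformly. Expanding $WZ$ around $a^2$, we obtain
$$\int VWZ\,d\mu\leq-4a^3+Ca^2\big(\sqrt D+m+a^2\big)+Ca(a+m)\sqrt D+o(1)D.$$
By Young's inequality, for large $s$,
\begin{align}\label{a}
(4ba^2)'\leq-4a^3+C\big(a^2m+a^4+e^{-2s}\big).
\end{align}

\medskip\textit{Step 2: the means.} Let $\xi=q\bar\phi+p\bar\psi$ and $\zeta=\beta\bar\phi-\alpha\bar\psi$, so that $m$ is equivalent to $|\xi|+|\zeta|$. By \eqref{phi} and \eqref{poi},
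$$|\xi'-\xi|+|\zeta'+(1+\alpha+\beta)\zeta|\leq C\big(a^2+m^2+e^{-2s}\big).$$
Set $Y=4ba^2+\zeta^2+e^{-s}$. From \eqref{a} and Young's inequality, for large $s$,
\begin{align}\label{Y}
Y'\leq-4a^3-\tfrac12(\zeta^2+e^{-s})+C\big(a^2|\xi|+a^4+\xi^4\big),\qquad(\xi^2)'\geq\xi^2-CY^2.
\end{align}
In particular $Y'\leq o(1)(Y+\xi^2)$.

Fix $\eta\in(0,1)$. For large $s$, the function $X=\xi^2-\eta Y$ satisfies $X'\geq X/2$ whenever $X\geq0$. Since $X\to0$, it must be eventually nonpositive. Hence $\xi^2=o(Y)$, and the last term in the first inequality of \eqref{Y} is $o(Y^{3/2})$.

At each time, either $4ba^2\geq(1-\eta)Y$ or $\zeta^2+e^{-s}\geq\eta Y$. As $Y\to0$ and $\eta$ is arbitrary, we deduce
$$Y'\leq-(4-o(1))\Big(\frac Y{4b}\Big)^{3/2}.$$
Integrating this inequality, we get
\begin{align}\label{Yup}
a\leq\Big(\frac Y{4b}\Big)^{1/2}\leq\frac{2b+o(1)}s.
\end{align}

\medskip\textit{Step 3: conclusion.} For bounded $y$ we have $\alpha^{-1}\log u=s+o(1)$. So Lemma \ref{grad} gives $\liminf sW\geq2b$ and $\liminf sZ\geq2b$ pointwise. By Fatou's lemma, the same lower bounds hold for $s\int W\,d\mu$ and $s\int Z\,d\mu$. Expanding the squares and using \eqref{Yup}, we find
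$$\int\Big(\frac{(sW-2b)^2}{p\beta}+\frac{(sZ-2b)^2}{q\alpha}\Big)d\mu\to0.$$
Thus $sa\to2b$. Then \eqref{Yup} forces $s\zeta\to0$, and $s\xi\to0$ because $\xi^2=o(Y)$.

We have shown that $s\bar\phi\to0$ and that $s\nabla\phi\to-2\alpha by$ in $L^2(\nu)$, and likewise for $\psi$. The Poincar\'e inequality ends the proof.\qed

\medskip\noindent{\bf Proof of Theorem \ref{main1} completed.} By Lemma \ref{ab}, it remains to prove that (b) implies (c) and that (c) implies (a). Write $\Theta(x,t)=T-t+\Lambda(|x|)$.

Assume (b), and let $(x_k,t_k)\to(0,T)$, $r_k=|x_k|$, $\Theta_k=\Theta(x_k,t_k)$. Passing to a subsequence, we distinguish two cases.

\medskip\textit{Case 1: $r_k^2/(T-t_k)$ is bounded.} Then $\Theta_k\sim T-t_k$, and \eqref{prof} follows from Lemma \ref{ab}.

\medskip\textit{Case 2: $r_k^2/(T-t_k)\to\infty$.} Now $\ell_k:=\sqrt{\Theta_k}=o(r_k)$. By (b), $\sup_{t\leq t_k}u(0,t)\leq(1+o(1))(T-t_k)^{-\alpha}$. So Lemma \ref{up} gives
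$$\sup_{t\leq t_k}u(r_k-K\ell_k,t)\leq(1+o(1))\Theta_k^{-\alpha}\quad\mbox{for each }K\geq0.$$
Lemma \ref{sharp} then gives $v(x_k,t_k)\leq(1+o(1))\Theta_k^{-\beta}$. These are the upper bounds in \eqref{prof}.

For the lower bounds we compare with the ODE through Jensen's inequality, as is classical for the scalar equation. Let $\tau=r_k^2$, $t_*=T-\tau$ and $s_*=|\log\tau|$. For $t_*\leq t\leq t_k$, put
$$f(t)=\big(e^{(t_k-t)\D}\tilde u(t)\big)(x_k),\qquad g(t)=\big(e^{(t_k-t)\D}\tilde v(t)\big)(x_k).$$
By \eqref{cut},
\begin{align}\label{jen}
f'\geq\alpha g^p-C,\qquad g'\geq\beta f^q-C.
\end{align}
With $\kappa=(t_k-t_*)/\tau\to1$ and $e=x_k/r_k$, we have
$$\tau^\alpha f(t_*)=1+\big(e^{\kappa\D}\phi(s_*)\big)(e).$$
The functionals $h\mapsto(e^{\kappa\D}h)(e)$ are uniformly bounded on $L^2(\nu)$ for $\frac12\leq\kappa\leq1$ and $|e|=1$. On $|y|^2-2N$ they take the value $1+2N(\kappa-1)$, which tends to $1$. Lemma \ref{exp} therefore yields
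$$\tau^\alpha f(t_*)=1-\frac{\alpha b+o(1)}{s_*},\qquad\tau^\beta g(t_*)=1-\frac{\beta b+o(1)}{s_*}.$$
Fix $b'>b$ and set
$$\vartheta(t)=\tau\Big(1+\frac{b'}{s_*}\Big)-(1-C'\tau)(t-t_*).$$
For large $k$, we have $0<\vartheta\leq2\tau\leq1$ on $[t_*,t_k]$. If $C'$ is a large constant, $(\vartheta^{-\alpha},\vartheta^{-\beta})$ thus satisfies the inequalities opposite to \eqref{jen}. It lies below $(f,g)$ at $t_*$, hence also at $t_k$. So
$$u(x_k,t_k)\geq\vartheta(t_k)^{-\alpha},\quad v(x_k,t_k)\geq\vartheta(t_k)^{-\beta},\quad\mbox{with}\quad\vartheta(t_k)\leq T-t_k+\frac{b'}b\Lambda(r_k)+C'r_k^4.$$
Letting $b'\downarrow b$ proves (c).

\medskip
Finally, assume (c) and let $(x_k,t_k)\to(0,T)$. The derivative of $\sqrt{\Lambda(r)}$ tends to $0$ with $r$. Consequently,
$$\big(\Theta_k^\alpha u,\ \Theta_k^\beta v\big)\big(x_k+\sqrt{\Theta_k}\,y,\ t_k+\Theta_ks\big)\to\big((1-s)^{-\alpha},(1-s)^{-\beta}\big)$$
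locally uniformly in $\R^N\times(-\infty,0]$. By Schauder estimates, the time derivatives converge too. Hence $u_t(x_k,t_k)$ and $v_t(x_k,t_k)$ are positive for large $k$, which gives (a).\qed

\bigskip\noindent{\bf Proof of Corollary \ref{cor}.} The initial data form a stationary subsolution, so $u_t,v_t\geq0$ by comparison. Thus \eqref{prof} holds, and we may let $t\to T$ in it. For the optimality, let $\overline{B_\rho}\subset\Omega$ and $h=(\rho^2-|x|^2)_+^3$. Since $\D h\geq0$ near $|x|=\rho$, the data $(K^\alpha h,K^\beta h)$ satisfy the hypotheses for large $K$. They lead to $T<\infty$ for large $K$, by the usual eigenfunction argument.\qed

\bigskip\noindent{\bf Proof of Theorem \ref{main2}.} We first show that blow-up cannot occur where the solution is monotone in some direction. We then apply the reflection method as in \cite{FM}.

\medskip\textit{Step 1.} Let $B=B_\rho(x_0)$ with $\overline B\subset\Omega$. Suppose that $w=-u_{x_1}$ and $z=-v_{x_1}$ satisfy $w,z\geq c_0>0$ in $\overline B\times[T/2,T)$. We claim that $u$ and $v$ are bounded near $x_0$.

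Let $L=A+\alpha^{-1}\log u$, $F=\alpha v^p/L$, $G=\beta u^q/L$ and $P=v^p/u$. Fix $\sigma\in(1/p,1)$, and take $A$ so large that $L\geq1$ and \eqref{conv} applies to $F^\sigma$ and $G^\sigma$. Then
\begin{align*}
(\partial_t-\D)F&\leq\alpha pv^{p-1}G-\frac PLF-(1-\sigma)\frac{|\nabla F|^2}F,\\
(\partial_t-\D)G&\leq\beta qu^{q-1}F-\frac PLG-(1-\sigma)\frac{|\nabla G|^2}G.
\end{align*}
In $\overline B\times[T/2,T)$ we have $v\geq c$, so Lemma \ref{soup} gives $u^\gamma\leq Cv$. It follows that $P/L\geq cv^{(p-1)/2}$ and $F+G\leq Cv^q$. Hence
\begin{align}\label{PL}
\frac PL\geq c\,(F+G)^{2/j},\qquad j=\frac{4q}{p-1}.
\end{align}
Let $d=\rho^2-|x-x_0|^2$, $\varphi=\varepsilon d^j$, $J_1=w-\varphi F$ and $J_2=z-\varphi G$. By Young's inequality, with $C$ independent of $\varepsilon$,
\begin{align*}
(\partial_t-\D)J_1&\geq\alpha pv^{p-1}J_2+\varphi F\,\big(P/L-Cd^{-2}\big),\\
(\partial_t-\D)J_2&\geq\beta qu^{q-1}J_1+\varphi G\,\big(P/L-Cd^{-2}\big).
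\end{align*}
For small $\varepsilon$, both $J_1$ and $J_2$ are positive on the parabolic boundary. At a first zero of $\min(J_1,J_2)$ we would have $\varphi(F+G)\geq c_0$. By \eqref{PL}, this implies
$$P/L\geq c\,(c_0/\varepsilon)^{2/j}d^{-2}>Cd^{-2}$$
if $\varepsilon$ is small. The vanishing function would then satisfy $(\partial_t-\D)J_i>0$ at that point, which is impossible. So $J_1,J_2>0$.

In particular, $-u_{x_1}\geq cu^{1+1/\alpha}/L$ in $B_{\rho/2}(x_0)$. Integrating from $x-\frac\rho4e_1$ to $x$, we see that $u$ is bounded in $B_{\rho/4}(x_0)$, uniformly in $t$. Proposition \ref{inv} then bounds $v$ in a smaller ball.

\medskip\textit{Step 2.} For $x_0\in\partial\Omega$ with outer normal $n$, let $\Sigma_\lambda=\{x\in\Omega:(x-x_0)\cdot n>-\lambda\}$. By convexity and the uniform interior ball condition, the outer normals on $\partial\Sigma_\lambda\cap\partial\Omega$ differ from $n$ by at most $C\sqrt\lambda$. Together with Hopf's lemma, this gives $\delta>0$, independent of $x_0$, with two properties:
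\begin{itemize}
\item $\partial_nu<0$ and $\partial_nv<0$ in $\Sigma_{4\delta}$ at time $T/2$;
\item for $0<\lambda\leq2\delta$, the reflection of $\Sigma_\lambda$ in its flat face lies in $\Omega$.
\end{itemize}
Comparing $(u,v)$ with its reflection in each $\Sigma_\lambda$, we get $\partial_nu,\partial_nv\leq0$ in $\Sigma_{2\delta}\times[T/2,T)$. The functions $-\partial_nu$ and $-\partial_nv$ are then supercaloric there. So they are bounded below by a positive constant near $x_0-\delta n$, for $T/2\leq t<T$.

By Step 1 and compactness, $u$ and $v$ are bounded on $\{x_0-\delta n(x_0):x_0\in\partial\Omega\}\times(0,T)$. For $t\geq T/2$, they are nonincreasing along each segment from $x_0-\delta n(x_0)$ to $x_0$. These segments cover the $\delta$-neighbourhood of $\partial\Omega$ in $\Omega$, and the theorem follows.\qed

\end{document}
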